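\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{txfonts}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cm}{\mathbb{C}^m}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ap}{\mathcal{A}_{p,\infty}}
\newcommand{\LA}{L\dot{A}_{p,q}}
\newcommand{\LAv}{L\dot{A}_{p,q}^{\upsilon}}
\newcommand{\As}{\dot{A}_{p,q}^{s,\upsilon}}
\newcommand{\as}{\dot{a}_{p,q}^{s,\upsilon}}

\begin{document}

\title{\bf\Large A Short Proof of the $\varphi$-Transform Characterization of
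Matrix-Weighted Besov--Triebel--Lizorkin Spaces of Optimal Scale
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 46E35; Secondary 42B25, 42B35.\endgraf
{\it Key words and phrases.} matrix weight, $\varphi$-transform,
growth function, Peetre maximal function.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.5cm}

\begin{center}
\begin{minipage}{13.8cm}
{\small {\bf Abstract}\quad
Bu, Yang, Yuan, and Zhang established the $\varphi$-transform
characterization of the Besov--Triebel--Lizorkin-type spaces determined by a
matrix $\Ap$ weight and a growth function. We give a short and self-contained
proof of their theorem in its full range of indices. The proof starts from the
definition of $\Ap$ and uses no Hardy--Littlewood or Fefferman--Stein maximal
theorem, no reverse H\"older inequality, no John ellipsoid, and no auxiliary
function space. Its main step is an elementary proof that cubes can be replaced
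by proportional subsets in a matrix-weighted $L^p(\ell^q)$ quasi-norm. The
resulting bounds do not depend on the order of the matrices. As an application,
we derive their theorem on the invariance on the integrable index without wavelets.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

All function spaces in this article are defined over $\R^n$, and all matrices
are of order $m$.

The $\varphi$-transform of Frazier and Jawerth \cite{fj85,fj90} turns questions
about Besov and Triebel--Lizorkin spaces into questions about sequences. For
matrix $\mathcal{A}_p$ weights, it was developed by Roudenko \cite{rou03} and
by Frazier and Roudenko \cite{fr04,fr21}. The larger class $\Ap$ is due to
Volberg \cite{vol97}. Bu, Hyt\"onen, Yang, and Yuan studied it in \cite{bhyy4}
and treated the corresponding inhomogeneous spaces in \cite{bhyy5}.

Bu, Yang, Yuan, and Zhang \cite{byyz} then introduced the spaces $\As(W)$, in
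which $W\in\Ap$ and the local quasi-norms are normalized by a growth function
$\upsilon$. Their theory rests on the $\varphi$-transform characterization
\cite[Theorem 2.5]{byyz}. To prove it, they identify both the function spaces
and the sequence spaces with averaging spaces built from reducing operators,
and carry out the Frazier--Jawerth argument on the latter. This draws on the
Fefferman--Stein inequality and on much of the theory in \cite{fr21,bhyy4}.
The recent approach of Waters \cite{wat} to the identification of the sequence
spaces goes through matrix-weighted maximal operators and extrapolation.
This suggests the following question.

\begin{question}\label{q1}
Can the $\varphi$-transform characterization of $\As(W)$ be deduced directly
from the definition of $\Ap$?
\end{question}

We show that it can. The key inequality is
\begin{align}\label{eq-key}
\left\|\left\{\big|W^{\frac1p}\vec z_i\big|\one_{Q_i}\right\}_i\right\|_{L^p(\ell^q)}
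\le C\left\|\left\{\big|W^{\frac1p}\vec z_i\big|\one_{E_i}\right\}_i\right\|_{L^p(\ell^q)},
\end{align}
where the $Q_i$ are arbitrary cubes, $\vec z_i\in\Cm$, and $E_i$ fills a fixed
proportion of $Q_i$. We prove it by a telescoping sum when $q\le p$ and by one
selection of cubes when $q=\infty$. The remaining case is an average of the
case $q=\infty$. Since the cubes are arbitrary, \eqref{eq-key} can be iterated
to pass from $Q$ to $2^lQ$. This controls the Peetre maximal function both of
dyadic step functions and of band-limited functions, and that maximal function
dominates the $\varphi$-transform and its inverse pointwise. The origins of the
individual devices are given in Subsection \ref{s-comp}.

Section \ref{s-def} contains the definitions and the statement of the theorem
(Theorem \ref{thm-main}). Section \ref{s-proof} contains its whole proof, in
which no result on weights or function spaces is quoted. In Section \ref{s-app},
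we deduce the invariance on the integrable index
\cite[Theorems 6.4 and 6.6]{byyz} and compare the argument with earlier ones.

We close the introduction by fixing notation. Let $\Z_+:=\{0,1,\dots\}$. A cube
$Q$ is a translate of $[0,\ell(Q))^n$, and $rQ$ is the concentric cube with
edge length $r\ell(Q)$. For $j\in\Z$ and $k\in\Z^n$, let
$Q_{j,k}:=2^{-j}([0,1)^n+k)$, $\D_j:=\{Q_{j,k}\}_{k\in\Z^n}$, and
$\D:=\bigcup_j\D_j$. For $Q=Q_{j,k}$, let $j_Q:=j$, $x_Q:=2^{-j}k$, and
$$
\varphi_j(x):=2^{jn}\varphi(2^jx),\qquad
\varphi_Q(x):=2^{\frac{jn}2}\varphi(2^jx-k),\qquad
\widetilde\varphi(x):=\overline{\varphi(-x)}.
$$
We write $\widehat f(\xi):=\int f(x)e^{-ix\cdot\xi}\,dx$ and
$\langle f,\phi\rangle:=f(\overline\phi)$. The space $\Sc_\infty$ consists of
the Schwartz functions all of whose moments vanish, and $\Sc_\infty'$ is its
dual. The symbol $\fint$ denotes an average, $\|M\|$ the operator norm of a
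matrix $M$, and $\wedge$ and $\vee$ the minimum and the maximum. The constants
implicit in $\lesssim$ and $\sim$ are independent of the functions, sequences,
and cubes being estimated.

\section{The Spaces $\As(W)$ and Their $\varphi$-Transform
Characterization}\label{s-def}

We take the following definitions from \cite[Subsection 2.1]{byyz}. A
\emph{matrix weight} is a locally integrable matrix-valued function $W$ that is
positive definite almost everywhere. Changing $W$ on a null set, we assume that
it is positive definite everywhere.

\begin{definition}\label{def-ap}
Let $p\in(0,\infty)$. A matrix weight $W$ belongs to $\Ap$ if
$$
[W]_{\Ap}:=\sup_{\text{cube }Q}\exp\left(\fint_Q\log\left(\fint_Q
\big\|W^{\frac1p}(x)W^{-\frac1p}(y)\big\|^p\,dx\right)dy\right)<\infty,
$$
where the positive part of the logarithm is required to be integrable on each $Q$.
\end{definition}

\begin{definition}
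The class $\mathcal G(\delta_1,\delta_2;\omega)$ of \emph{growth functions}
consists of all $\upsilon:\D\to(0,\infty)$ such that, for all $Q,R\in\D$,
$$
\frac{\upsilon(Q)}{\upsilon(R)}\lesssim
\left[1+\frac{|x_Q-x_R|}{\ell(Q)\vee\ell(R)}\right]^\omega
\left(\frac{|Q|}{|R|}\right)^{\delta},
$$
where $\delta:=\delta_1$ if $\ell(Q)\le\ell(R)$ and $\delta:=\delta_2$ otherwise.
\end{definition}

We consider $\varphi,\psi\in\Sc$, each satisfying
\begin{align}\label{cond1}
\operatorname{supp}\widehat\varphi\subset\left\{\xi:\ \tfrac12\le|\xi|\le2\right\}
\quad\text{and}\quad
\widehat\varphi(\xi)\ne0\ \text{ if }\ \tfrac35\le|\xi|\le\tfrac53,
\end{align}
and sometimes related by
\begin{align}\label{cond2}
\sum_{j\in\Z}\overline{\widehat\varphi(2^j\xi)}\,\widehat\psi(2^j\xi)=1
\quad\text{for all }\xi\ne0.
\end{align}
Each $\varphi$ as in \eqref{cond1} has such a partner, namely
$\widehat\psi:=\widehat\varphi/\sum_j|\widehat\varphi(2^j\cdot)|^2$.

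\begin{definition}
Let $(A,a)\in\{(B,b),(F,f)\}$, $s\in\R$, $p\in(0,\infty)$, $q\in(0,\infty]$,
$\upsilon:\D\to(0,\infty)$, and let $W$ be a matrix weight. Put
$L\dot B_{p,q}:=\ell^q(L^p)$, $L\dot F_{p,q}:=L^p(\ell^q)$, and
$$
\|\{g_j\}_{j\in\Z}\|_{\LAv}:=\sup_{P\in\D}\frac1{\upsilon(P)}
\big\|\{g_j\one_P\}_{j\ge j_P}\big\|_{\LA}.
$$
The spaces $\As(W,\varphi)$ and $\as(W)$ consist, respectively, of all
$\vec f\in(\Sc_\infty')^m$ and all $\vec t=\{\vec t_Q\}_{Q\in\D}\subset\Cm$ for which
$$
\|\vec f\|_{\As(W,\varphi)}:=
\left\|\left\{2^{js}\big|W^{\frac1p}(\varphi_j*\vec f)\big|\right\}_j\right\|_{\LAv}
\quad\text{and}\quad
\|\vec t\|_{\as(W)}:=
\left\|\left\{2^{js}\big|W^{\frac1p}\vec t_j\big|\right\}_j\right\|_{\LAv}
$$
are finite, where $\vec t_j:=\sum_{Q\in\D_j}|Q|^{-\frac12}\vec t_Q\one_Q$.
\end{definition}

The \emph{$\varphi$-transform} and its \emph{inverse} are
$S_\varphi\vec f:=\{\langle\vec f,\varphi_Q\rangle\}_{Q\in\D}$ and
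$T_\psi\vec t:=\sum_{Q\in\D}\vec t_Q\psi_Q$. The following is
\cite[Theorem 2.5]{byyz}.

\begin{theorem}\label{thm-main}
Let $(A,a)\in\{(B,b),(F,f)\}$, $s\in\R$, $p\in(0,\infty)$, $q\in(0,\infty]$,
and $W\in\Ap$. Let $\upsilon\in\mathcal G(\delta_1,\delta_2;\omega)$, where
$\delta_2\ge0$, $\delta_1\le\delta_2$, and $0\le\omega\le n(\delta_2-\delta_1)$,
and let $\varphi,\psi\in\Sc$ satisfy \eqref{cond1}.
\begin{itemize}
\item[\rm(i)] For every $\vec t\in\as(W)$, the series $T_\psi\vec t$ converges
in $(\Sc'_\infty)^m$. The operators
$$
S_\varphi:\ \As(W,\widetilde\varphi)\to\as(W)\quad\text{and}\quad
T_\psi:\ \as(W)\to\As(W,\varphi)
$$
are bounded. Under \eqref{cond2}, $T_\psi\circ S_\varphi$ is the identity on
$\As(W,\widetilde\varphi)=\As(W,\varphi)$.
\item[\rm(ii)] Up to equivalence of quasi-norms, $\As(W,\varphi)$ is the same
space for all $\varphi$ satisfying \eqref{cond1}.
\end{itemize}
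\end{theorem}

\begin{remark}\label{rmk-v}
The proof uses only one property of $\upsilon$, which every growth function
clearly has: there exists $C_\upsilon\in[1,\infty)$ such that, for all $P\in\D$,
\begin{align}\label{eq-v}
\upsilon(P')\le C_\upsilon\upsilon(P)\quad
\text{if $P'$ is the dyadic parent of $P$, or if $P'\in\D_{j_P}$ and $P'\subset3P$.}
\end{align}
The bounds obtained for $S_\varphi$ and $T_\psi$ depend on $W$ only through
$[W]_{\Ap}$ and do not depend on $m$.
\end{remark}

\section{Subsets of Cubes and Proof of Theorem \ref{thm-main}}\label{s-proof}

We prove \eqref{eq-key} in Subsection \ref{s-sub}, deduce a Peetre-type maximal
inequality in Subsection \ref{s-pee}, and obtain Theorem \ref{thm-main} in
Subsection \ref{s-end}. In this section, $p\in(0,\infty)$, $q\in(0,\infty]$,
$W\in\Ap$, and $\upsilon$ satisfies \eqref{eq-v}. We write
$$V:=W^{\frac1p}\quad\text{and}\quad w:=\|W\|=\|V\|^p\in L^1_{\rm loc}.$$

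\subsection{Replacing Cubes by Subsets}\label{s-sub}

\begin{proposition}\label{prop-sub}
Let $\varepsilon\in(0,1)$. Then \eqref{eq-key} holds for every countable family
of cubes $Q_i$, vectors $\vec z_i\in\Cm$, and measurable sets $E_i\subset Q_i$
with $|E_i|\ge\varepsilon|Q_i|$. The constant $C$ depends only on $n$, $p$, $q$,
$\varepsilon$, and $[W]_{\Ap}$.
\end{proposition}

The hypothesis on $W$ enters only through the next lemma, which says that one
well-chosen value of $V$ represents $V$ on most of a cube.

\begin{lemma}\label{lem-A}
Let $C_0:=(e[W]_{\Ap})^2$. For each cube $Q$, there exists an invertible matrix
$A_Q$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\fint_Q\|V(x)A_Q^{-1}\|^p\,dx\le C_0$.
\item[\rm(ii)] For every $\varepsilon\in(0,1)$, there exists $L\in[1,\infty)$,
depending only on $\varepsilon$, $p$, and $[W]_{\Ap}$, such that, for all
$y\in Q$ outside a set of measure at most $\varepsilon|Q|$,
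\begin{align}\label{eq-good}
L^{-1}|A_Q\vec z|\le|V(y)\vec z|\le L|A_Q\vec z|\quad\text{for all }\vec z\in\Cm.
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
Let $K(x,y):=\|V(x)V(y)^{-1}\|^p$ and $\Phi(y):=\fint_QK(x,y)\,dx$. Since
$w(x)\le K(x,y)w(y)$, we have $1/\Phi\le w/\fint_Qw$, and hence
$\fint_Q1/\Phi\le1$. Jensen's inequality in $x$, the bound
$\log(1+\Phi)\le\log\Phi+1/\Phi$, and Definition \ref{def-ap} give
$$
\fint_Q\fint_Q\log(1+K(x,y))\,dx\,dy\le\fint_Q\log(1+\Phi(y))\,dy
\le\log[W]_{\Ap}+1=:c.
$$
Thus some $x_0\in Q$ satisfies
$$
\log(1+\Phi(x_0))+\fint_Q\log(1+K(x_0,y))\,dy\le2c.
$$
Let $A_Q:=V(x_0)$. Then (i) holds because $\Phi(x_0)\le e^{2c}=C_0$. Moreover,
\eqref{eq-good} holds unless $K(y,x_0)>L^p$ or $K(x_0,y)>L^p$. By Chebyshev's
inequality, the proportion of such $y\in Q$ is at most
$C_0L^{-p}+2c/\log(1+L^p)$, which tends to $0$ as $L\to\infty$.
\end{proof}

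\begin{proof}[Proof of Proposition \ref{prop-sub}]
By monotone convergence, we may assume that the family is finite. Next we use
the usual $2^n$ shifted grids
$$
\left\{2^{-j}\left([0,1)^n+k+(-1)^j\tau\right):\ j\in\Z,\ k\in\Z^n\right\},
\qquad\tau\in\left\{0,\tfrac13\right\}^n.
$$
Two cubes of one grid are nested or disjoint. If
$3\ell(Q)<2^{-j}\le6\ell(Q)$, then each coordinate projection of $Q$ misses
$2^{-j}\Z$ or $2^{-j}(\Z+(-1)^j/3)$, so $Q$ lies in a cube of edge length
$2^{-j}$ from one of the grids. Enlarging the $Q_i$ in this way, replacing
$\varepsilon$ by $6^{-n}\varepsilon$, and treating each grid separately, we may
number the cubes $Q_1,Q_2,\dots$ so that
\begin{align}\label{eq-nest}
k\le i\ \text{ and }\ Q_k\cap Q_i\ne\emptyset\quad\Longrightarrow\quad Q_i\subset Q_k.
\end{align}
Finally, by Lemma \ref{lem-A}(ii), after shrinking the $E_i$ and halving
$\varepsilon$ we may assume that \eqref{eq-good} holds for $Q=Q_i$ and all
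$y\in E_i$. Let
$$
h_i:=|V\vec z_i|,\qquad \gamma_i:=\|VA_{Q_i}^{-1}\|,\qquad
H:=\|\{h_i\one_{Q_i}\}_i\|_{\ell^q},\qquad G:=\|\{h_i\one_{E_i}\}_i\|_{\ell^q}.
$$
Then $\int_{Q_i}\gamma_i^p\le C_0|Q_i|$ and $H\in L^p$. We show that
$\|H\|_{L^p}\lesssim\|G\|_{L^p}$ in three cases.

\emph{Case (1)} $q\le p$. Let $H_i:=(\sum_{k\le i}h_k^q\one_{Q_k})^{1/q}$ and
$H_0:=0$. By the convexity of $t\mapsto t^{p/q}$,
$$
H^p=\sum_i\left(H_i^p-H_{i-1}^p\right)\le\frac pq\sum_iH_i^{p-q}h_i^q\one_{Q_i}.
$$
Let $x\in Q_i$, $y\in E_i$, and $k\le i$. Then
$h_k(x)\le\gamma_i(x)|A_{Q_i}\vec z_k|\le L\gamma_i(x)h_k(y)$ and, by
\eqref{eq-nest}, $\one_{Q_k}(x)=\one_{Q_k}(y)$. Hence
$$
H_i(x)^{p-q}h_i(x)^q\le L^p\gamma_i(x)^pH(y)^{p-q}h_i(y)^q.
$$
Integrate over $x\in Q_i$, average over $y\in E_i$, and sum over $i$. With
H\"older's inequality, this yields
$$
\|H\|_{L^p}^p\le\frac{pC_0L^p}{q\varepsilon}\int_{\R^n}H^{p-q}G^q
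\le\frac{pC_0L^p}{q\varepsilon}\|H\|_{L^p}^{p-q}\|G\|_{L^p}^q,
$$
and the assertion follows.

\emph{Case (2)} $q=\infty$. Let $\alpha_i:=|A_{Q_i}\vec z_i|$ and
$\Lambda:=(2C_0/\varepsilon)^{1/p}L\ge1$. We examine $i=1,2,\dots$ in turn and
select some of these indices. Let $\pi(i)$ be the largest selected $k<i$ with
$Q_k\supset Q_i$. We select $i$ if no such $k$ exists or if
$$
|A_{Q_{\pi(i)}}\vec z_i|>\Lambda\alpha_{\pi(i)}.
$$
Let $I$ be the set of selected indices and
$\sigma:=\sum_{k\in I}\alpha_k^p|Q_k|<\infty$. We have $h_i\le\alpha_i\gamma_i$
if $i\in I$ and $h_i\le\Lambda\alpha_{\pi(i)}\gamma_{\pi(i)}$ otherwise. Therefore
$$
\|H\|_{L^p}^p\le\Lambda^p\sum_{k\in I}\alpha_k^p\int_{Q_k}\gamma_k^p
\le C_0\Lambda^p\sigma.
$$
To estimate $\sigma$, fix $y$ and list, in increasing order, the selected
indices whose cubes contain $y$. Let $k$ be in this list and $y\in E_k$. If $k$
is the last entry, then $\alpha_k\le Lh_k(y)\le LG(y)$. Otherwise the next entry
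$i$ satisfies $\pi(i)=k$ by \eqref{eq-nest}, and so
$\Lambda\alpha_k<|A_{Q_k}\vec z_i|\le Lh_i(y)$. Consequently,
$$
\sum_{k\in I}\alpha_k^p\one_{E_k}\le L^pG^p
+\frac{L^p}{\Lambda^p}\sum_{i\in I}h_i^p\one_{Q_i}.
$$
Since $\int_{Q_i}h_i^p\le C_0\alpha_i^p|Q_i|$, integration gives
$\varepsilon\sigma\le L^p\|G\|_{L^p}^p+\varepsilon\sigma/2$. Thus
$\sigma\lesssim\|G\|_{L^p}^p$, as desired.

\emph{Case (3)} $p<q<\infty$. We use the identity in \cite[Lemma 3.5]{bgx}. Let
the $\zeta_i$ be independent exponential random variables with mean $1$. For any
numbers $b_i\ge0$ and $\lambda>0$, we have
$\mathbb P(\max_ib_i\zeta_i^{-1/q}\le\lambda)=\exp(-\lambda^{-q}\sum_ib_i^q)$.
So this maximum has the same distribution as $(\sum_ib_i^q)^{1/q}\zeta_1^{-1/q}$, and
$$
\mathbb E\max_i\left(b_i\zeta_i^{-1/q}\right)^p
=\Gamma\left(1-\frac pq\right)\Big(\sum_ib_i^q\Big)^{p/q}.
$$
Apply Case (2) to the vectors $\zeta_i^{-1/q}\vec z_i$, raise both sides to the
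power $p$, and take expectations. The finite factor $\Gamma(1-p/q)$ cancels,
which completes the proof of Proposition \ref{prop-sub}.
\end{proof}

\subsection{A Peetre-Type Maximal Inequality}\label{s-pee}

Given $N\in(0,\infty)$ and a sequence $\{\vec f_j\}_{j\in\Z}$ of $\Cm$-valued
functions, let
$$
f_j^*(x):=\sup_{y\in\R^n}\frac{|V(x)\vec f_j(y)|}{(1+2^j|x-y|)^N}.
$$

\begin{proposition}\label{prop-pee}
There exists $N\in(0,\infty)$ such that
$\|\{f_j^*\}_j\|_{\LAv}\lesssim\|\{|V\vec f_j|\}_j\|_{\LAv}$
in each of the following situations:
\begin{itemize}
\item[\rm(a)] each $\vec f_j$ is constant on every cube of $\D_j$;
\item[\rm(b)] each $\vec f_j$ belongs to $(\Sc')^m$ and has Fourier support in
$\{\xi:\ |\xi|\le2^{j+1}\}$.
\end{itemize}
\end{proposition}

A classical sampling argument reduces (b) to step functions on a finer grid.

\begin{lemma}\label{lem-samp}
There exists $\kappa\in\Z_+$, depending only on $n$ and $N$, with the following
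property. If $\vec f_j$ is as in {\rm(b)}, the points $y_R\in\overline R$ are
arbitrary, and $\vec g_j:=\sum_{R\in\D_{j+\kappa}}\vec f_j(y_R)\one_R$, then
$f_j^*\le2g_j^*$.
\end{lemma}

\begin{proof}
Fix $x$, so that $V(x)$ is a constant matrix. After a dilation, $j=0$. Choose
$\eta,\chi\in\Sc$ such that $|\eta|\le1=\eta(0)$, $\widehat\eta$ is supported in
the unit ball, and $\widehat\chi(\xi)=1$ for $|\xi|\le4$. For $\delta\in(0,1)$,
let $\vec u:=\eta(\delta\cdot)V(x)\vec f_0$. Since $\vec f_0$ is smooth and of
polynomial growth, $\vec u$ is bounded, and hence
$S:=\sup_y|\vec u(y)|(1+|x-y|)^{-N}<\infty$. Also $\vec u=\vec u*\chi$. Thus,
for $y\in R\in\D_\kappa$,
$$
|\vec u(y)-\vec u(y_R)|\le\int_{\R^n}|\vec u(y-v)|\,|\chi(v)-\chi(v+y_R-y)|\,dv
\le C_{n,N}2^{-\kappa}S(1+|x-y|)^N.
$$
Choose $\kappa$ with $C_{n,N}2^{-\kappa}\le\frac12$. As
$|\vec u(y_R)|\le|V(x)\vec g_0(y)|$, we obtain $S\le g_0^*(x)+S/2$, that is,
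$S\le2g_0^*(x)$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-pee}]
Let $C_1\ge1$ be a constant for Proposition \ref{prop-sub} with
$\varepsilon=2^{-n}$, valid for both $L^p(\ell^q)$ and $L^p(\ell^p)$. Define $N$
by $2^N=2C_1C_\upsilon$. We first find $\kappa\in\Z_+$, vectors $\vec z_R$, and
sets $E_R\subset R$ with $|E_R|\ge|R|/2$ such that, for all $j\in\Z$, with
$\vec g_j:=\sum_{R\in\D_{j+\kappa}}\vec z_R\one_R$,
\begin{align}\label{eq-red}
f_j^*\le2g_j^*\quad\text{and}\quad
|V\vec z_R|\lesssim|V\vec f_j|\ \text{ on }E_R\text{ for every }R\in\D_{j+\kappa}.
\end{align}
In situation (a), take $\kappa:=0$, $\vec g_j:=\vec f_j$, and $E_R:=R$. In
situation (b), take $\kappa$ from Lemma \ref{lem-samp} and
$\vec z_R:=\vec f_j(y_R)$, where $y_R$ minimizes $|A_R\vec f_j|$ on
$\overline R$. Let $E_R$ be the subset of $R$ on which \eqref{eq-good} holds,
with $L$ corresponding to $\varepsilon=\frac12$. Then, for $y\in E_R$,
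$$
|V(y)\vec z_R|\le L|A_R\vec f_j(y_R)|\le L|A_R\vec f_j(y)|\le L^2|V(y)\vec f_j(y)|.
$$
So \eqref{eq-red} holds in both situations.

If $y\in R\in\D_{j+\kappa}$ and $l\in\Z_+$ is the least integer with
$x\in2^lR$, then $2^l\le2^{\kappa+2}(1+2^j|x-y|)$. Hence
\begin{align}\label{eq-u}
f_j^*\lesssim\sum_{l=0}^\infty2^{-lN}u_{j,l},\quad\text{where}\quad
u_{j,l}:=\sup_{R\in\D_{j+\kappa}}|V\vec z_R|\one_{2^lR}.
\end{align}
Applying Proposition \ref{prop-sub} at each step of the chain
$2^lR\supset2^{l-1}R\supset\dots\supset R\supset E_R$, we obtain, for any
$\mathcal R\subset\D$ and $r\in\{p,q\}$,
\begin{align}\label{eq-iter}
\left\|\{|V\vec z_R|\one_{2^lR}\}_{R\in\mathcal R}\right\|_{L^p(\ell^r)}
\le C_1^{l+1}\left\|\{|V\vec z_R|\one_{E_R}\}_{R\in\mathcal R}\right\|_{L^p(\ell^r)}.
\end{align}
Fix $P\in\D$ and $l\in\Z_+$, and let $P_l\in\D_{j_P-l}$ contain $P$. For
$j\ge j_P$, the cubes in
$\mathcal R_j:=\{R\in\D_{j+\kappa}:\ 2^lR\cap P\ne\emptyset\}$ are disjoint and
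contained in $3P_l$. If $A=F$, use \eqref{eq-iter} with $r=q$ and
$\mathcal R=\bigcup_{j\ge j_P}\mathcal R_j$. If $A=B$, use it with $r=p$ and
$\mathcal R=\mathcal R_j$ for each $j\ge j_P$. In both cases, \eqref{eq-red} gives
$$
\left\|\{u_{j,l}\one_P\}_{j\ge j_P}\right\|_{\LA}
\lesssim C_1^l\left\|\{|V\vec f_j|\one_{3P_l}\}_{j\ge j_P}\right\|_{\LA}
\lesssim(C_1C_\upsilon)^l\upsilon(P)\left\|\{|V\vec f_j|\}_j\right\|_{\LAv}.
$$
The last step holds because $3P_l$ is the union of $3^n$ cubes
$P'\in\D_{j_P-l}$, each with $\upsilon(P')\le C_\upsilon^{l+1}\upsilon(P)$. Thus
the $l$th term in \eqref{eq-u} has $\LAv$ quasi-norm
$\lesssim2^{-l}\|\{|V\vec f_j|\}_j\|_{\LAv}$. Since
$\|\cdot\|_{\LAv}^{1\wedge p\wedge q}$ is countably subadditive, summing over
$l$ completes the proof of Proposition \ref{prop-pee}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}\label{s-end}

We need the classical Calder\'on reproducing formula (see \cite{fj85,fj90}),
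which involves no weight. Its proof is included for completeness.

\begin{lemma}\label{lem-cal}
Let $\varphi,\psi\in\Sc$ satisfy \eqref{cond1}. For every $M\in\Z_+$, there
exists a continuous seminorm $\|\cdot\|_M$ on $\Sc$ such that, for all
$\phi\in\Sc_\infty$, $j\in\Z$, and $k\in\Z^n$,
\begin{align}\label{eq-decay}
|\langle\phi,\psi_{Q_{j,k}}\rangle|\le\|\phi\|_M\left[2^{|j|}(1+|k|)\right]^{-M}.
\end{align}
If \eqref{cond2} holds, then $T_\psi S_\varphi\vec f=\vec f$ for every
$\vec f\in(\Sc_\infty')^m$.
\end{lemma}

\begin{proof}
The function $\Theta_j:=\widehat\phi(2^j\cdot)\overline{\widehat\psi}$ is
supported in $\{\frac12\le|\xi|\le2\}\subset(-\pi,\pi)^n$, and
$$
\langle\phi,\psi_{Q_{j,k}}\rangle
=2^{\frac{jn}2}(2\pi)^{-n}\int_{\R^n}\Theta_j(\xi)e^{ik\cdot\xi}\,d\xi.
$$
Since $\widehat\phi\in\Sc$ vanishes to infinite order at the origin, each
derivative of $\Theta_j$ is bounded, for every $M$, by $2^{-M|j|}$ times a
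seminorm of $\phi$. Integration by parts gives \eqref{eq-decay}.

Each Schwartz seminorm of $\varphi_{Q_{j,k}}$ grows at most like a power of
$2^{|j|}(1+|k|)$, so $\sum_Q\langle\phi,\psi_Q\rangle\varphi_Q$ converges
absolutely in $\Sc_\infty$. By the Fourier series expansion of $\Theta_j$, the
sum over $Q\in\D_j$ has Fourier transform
$(\Theta_j\widehat\varphi)(2^{-j}\cdot)$. Under \eqref{cond2}, the whole sum is
therefore $\phi$. Pairing with $\vec f$ proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $N$ be as in Proposition \ref{prop-pee}. Conditions (a) and (b) are
unaffected when the $j$th function is multiplied by $2^{js}$.

\emph{Step (1)} $S_\varphi$ is bounded. Let
$\vec f_j:=\widetilde\varphi_j*\vec f$, which satisfies (b), and
$\vec t:=S_\varphi\vec f$. For $x\in Q\in\D_j$, we have
$\vec t_j(x)=\vec f_j(x_Q)$. Hence $|V\vec t_j|\le(1+\sqrt n)^Nf_j^*$, and
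Proposition \ref{prop-pee} gives
$\|S_\varphi\vec f\|_{\as(W)}\lesssim\|\vec f\|_{\As(W,\widetilde\varphi)}$.

\emph{Step (2)} $T_\psi$ is well defined. Let $\vec t\in\as(W)$. By Proposition
\ref{prop-pee}(a),
\begin{align}\label{eq-t1}
\|\{2^{js}t_j^*\}_j\|_{\LAv}\lesssim\|\vec t\|_{\as(W)},
\end{align}
and, by the definition of $t_j^*$,
\begin{align}\label{eq-t2}
2^{\frac{jn}2}|V(x)\vec t_{Q_{j,k}}|\le(1+|2^jx-k|)^Nt_j^*(x).
\end{align}
Testing \eqref{eq-t1} on the cube $P=Q_{j\wedge0,0}\supset Q_{0,0}$ and using
\eqref{eq-v}, we obtain
$$\|t_j^*\|_{L^p(Q_{0,0})}\lesssim
2^{-js}C_\upsilon^{|j|}\upsilon(Q_{0,0})\|\vec t\|_{\as(W)}.$$
Take $L^p(Q_{0,0})$ quasi-norms in \eqref{eq-t2} and use
$|V(x)\vec z|\ge\|V(x)^{-1}\|^{-1}|\vec z|$. It follows that
$|\vec t_{Q_{j,k}}|$ grows at most like a power of $2^{|j|}(1+|k|)$. By
\eqref{eq-decay}, the series $T_\psi\vec t$ converges in $(\Sc_\infty')^m$.

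\emph{Step (3)} $T_\psi$ is bounded. We have
$\varphi_j*\psi_{Q_{i,k}}(x)=2^{in/2}(\varphi_{j-i}*\psi)(2^ix-k)$, and the
Schwartz function $\varphi_{j-i}*\psi$ is zero unless $|i-j|\le1$. Thus, by
\eqref{eq-t2},
$$
\left|V(x)(\varphi_j*T_\psi\vec t)(x)\right|
\lesssim\sum_{i=j-1}^{j+1}\sum_{k\in\Z^n}
\frac{2^{\frac{in}2}|V(x)\vec t_{Q_{i,k}}|}{(1+|2^ix-k|)^{N+n+1}}
\lesssim\sum_{i=j-1}^{j+1}t_i^*(x).
$$
Passing from $P$ to its parent shows that the shifts $j\mapsto j\pm1$ are
bounded on $\LAv$. So \eqref{eq-t1} gives
$\|T_\psi\vec t\|_{\As(W,\varphi)}\lesssim\|\vec t\|_{\as(W)}$.

\emph{Step (4)} Let $\varphi^{(1)}$ and $\varphi^{(2)}$ satisfy \eqref{cond1}.
So does $\theta:=\widetilde{\varphi^{(2)}}$; let $\psi^{(2)}$ be its partner in
\eqref{cond2}. By Lemma \ref{lem-cal} and Steps (3) and (1),
$$
\|\vec f\|_{\As(W,\varphi^{(1)})}
=\|T_{\psi^{(2)}}S_\theta\vec f\|_{\As(W,\varphi^{(1)})}
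\lesssim\|S_\theta\vec f\|_{\as(W)}\lesssim\|\vec f\|_{\As(W,\varphi^{(2)})}.
$$
By symmetry, (ii) follows. In particular,
$\As(W,\widetilde\varphi)=\As(W,\varphi)$, and Lemma \ref{lem-cal} gives the last
assertion of (i). The proof of Theorem \ref{thm-main} is complete.
\end{proof}

\section{Applications}\label{s-app}

In Subsection \ref{s-inv}, we deduce the invariance theorems of \cite{byyz}
from Theorem \ref{thm-main}. Subsection \ref{s-comp} discusses earlier work.

\subsection{Invariance on the Integrable Index}\label{s-inv}

Fix $s\in\R$, $q\in(0,\infty]$, and a matrix weight $W$. Let $w:=\|W\|$,
$w(P):=\int_Pw$, and $d\mu_P:=w\one_P\,dx/w(P)$. For $r\in(0,\infty)$, let
$$
\upsilon_{1/r,W}(P):=w(P)^{\frac1r},\qquad
\mathbf f_r:=\dot f_{r,q}^{s,\upsilon_{1/r,W}}(W),\qquad
\mathbf F_r:=\dot F_{r,q}^{s,\upsilon_{1/r,W}}(W,\varphi).
$$
When $q=\infty$, also let $\mathbf f_\infty:=\dot b^s_{\infty,\infty}(\Cm)$ and
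$\mathbf F_\infty:=\dot B^s_{\infty,\infty}(\Cm)$, with norms
$\sup_j2^{js}\|\vec t_j\|_{L^\infty}$ and
$\sup_j2^{js}\|\varphi_j*\vec f\|_{L^\infty}$. We write $W\sim wI_m$ if the
eigenvalues of $W/w$ are essentially bounded away from zero.

The next theorem is \cite[Theorems 6.4 and 6.6]{byyz}, except that $w$ is not
assumed to be doubling in (i). For (i), we follow \cite{byyz} and supply a proof
of the scalar lemma quoted there. For (ii), a single test function replaces the
wavelet characterization.

\begin{theorem}\label{thm-inv}
Let $p\in(0,\infty)$ and $p\ne q$.
\begin{itemize}
\item[\rm(i)] $\mathbf f_p=\mathbf f_q$ with equivalent quasi-norms if and only
if $W\sim wI_m$.
\item[\rm(ii)] If $W\in\mathcal A_{p\wedge q,\infty}$, then
$\mathbf F_p=\mathbf F_q$ with equivalent quasi-norms if and only if $W\sim wI_m$.
\end{itemize}
\end{theorem}

The scalar lemma is proved by the John--Nirenberg argument; compare
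\cite[Corollary 5.7]{fj90} and \cite[Theorem 3.6]{bow08}.

\begin{lemma}\label{lem-JN}
For $\{b_Q\}_{Q\in\D}\subset[0,\infty)$, let
$G_P:=\|\{b_Q\one_Q\}_{Q\subset P}\|_{\ell^q}$ and
$J_r:=\sup_{P\in\D}\|G_P\|_{L^r(\mu_P)}$. Then $J_r\sim J_u$ whenever
$0<r<u<\infty$. If $q=\infty$, then $J_r=\sup_Qb_Q$ for all $r\in(0,\infty]$.
\end{lemma}

\begin{proof}
If $q=\infty$, it suffices to note that $b_P\le G_P\le\sup_Qb_Q$ on $P$. Let
$q<\infty$. H\"older's inequality gives $J_r\le J_u$. For the converse, we may
assume that finitely many $b_Q$ are nonzero, so that $J_u<\infty$, and that
$J_r=1$. Let $P_k$ be the maximal dyadic cubes in $P$ with
$\sum_{P_k\subset Q\subset P}b_Q^q>2^q$. Then $G_P>2$ on each $P_k$, so
$\sum_k\mu_P(P_k)\le2^{-r}$. By maximality, $G_P^q\le2^q+\sum_kG_{P_k}^q$. With
$\rho:=q\wedge u$, the triangle inequality in $L^{u/\rho}(\mu_P)$ and the
disjointness of the $P_k$ give $J_u^\rho\le2^\rho+2^{-r\rho/u}J_u^\rho$.
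Hence $J_u\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inv}]
Let $U:=W/w$ and $U^{1/\infty}:=I_m$. For $r\in\{p,q\}$, the definitions give
\begin{align}\label{eq-fr}
\|\vec t\|_{\mathbf f_r}=\sup_{P\in\D}\left\|\,\left\|\left\{|Q|^{-\frac sn-\frac12}
\big|U^{\frac1r}\vec t_Q\big|\one_Q\right\}_{Q\subset P}\right\|_{\ell^q}\right\|_{L^r(\mu_P)}.
\end{align}
If $W\sim wI_m$, then $|U^{1/r}\vec z|\sim|\vec z|$ almost everywhere, and Lemma
\ref{lem-JN} yields $\mathbf f_p=\mathbf f_q$.

Conversely, suppose that $\mathbf f_p=\mathbf f_q$. Let $\vec z\,\delta_Q$ be
the sequence equal to $\vec z$ at $Q$ and to zero elsewhere. For this sequence,
the supremum in \eqref{eq-fr} is attained at $P=Q$, so
$\|U^{1/p}\vec z\|_{L^p(\mu_Q)}\sim\|U^{1/q}\vec z\|_{L^q(\mu_Q)}$. By
Lebesgue's differentiation theorem, for almost every $x$ we have
$|U^{1/p}(x)\vec z|\sim|U^{1/q}(x)\vec z|$ for all $\vec z$ in a countable dense
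set, and hence for all $\vec z\in\Cm$. Thus every eigenvalue $\lambda$ of $U(x)$
satisfies $\lambda^{1/p}\sim\lambda^{1/q}$, that is, $\lambda\sim1$. This proves (i).

For (ii), we first check that Theorem \ref{thm-main} applies to both spaces.
The Cordes inequality \cite[Theorem IX.2.1]{bha} states that
$\|M_1^\vartheta M_2^\vartheta\|\le\|M_1M_2\|^\vartheta$ for positive definite
$M_1,M_2$ and $\vartheta\in[0,1]$. It shows that $W\in\mathcal A_{r,\infty}$ for
every finite $r\ge p\wedge q$. Lemma \ref{lem-A}, applied to $3P$ with
$\varepsilon=3^{-n}/2$, gives $w(3P)\le C_0|3P|\,\|A_{3P}\|^p\lesssim w(P)$.
Hence $\upsilon_{1/r,W}$ satisfies \eqref{eq-v}, which suffices by Remark
\ref{rmk-v}. For $\mathbf F_\infty$, the argument of Subsection \ref{s-end}
applies with $V=I_m$ and the norm $\ell^\infty(L^\infty)$, for which the
inequality in Proposition \ref{prop-pee} is trivial.

Therefore $\|\vec f\|_{\mathbf F_r}\sim\|S_\varphi\vec f\|_{\mathbf f_r}$ for
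$r\in\{p,q\}$ and all $\vec f\in(\Sc'_\infty)^m$, and the sufficiency follows
from (i). For the necessity, note that
$\vec z\varphi_Q=T_\varphi(\vec z\,\delta_Q)$ and that the entry of
$S_\varphi(\vec z\varphi_Q)$ at $Q$ is $\|\varphi\|_{L^2}^2\vec z$. Hence
$\|\vec z\varphi_Q\|_{\mathbf F_r}\sim\|\vec z\,\delta_Q\|_{\mathbf f_r}$. So
$\mathbf F_p=\mathbf F_q$ implies
$\|\vec z\,\delta_Q\|_{\mathbf f_p}\sim\|\vec z\,\delta_Q\|_{\mathbf f_q}$,
which is all that the necessity in (i) required.
\end{proof}

\subsection{Comparison with Known Results}\label{s-comp}

\begin{remark}
The proof of Theorem \ref{thm-main} in \cite[Section 3]{byyz} follows the scheme
of \cite{fr21,bhyy5}. Its ingredients are replaced here as follows.
\begin{itemize}
\item[\rm(i)] Reducing operators, which come from John's theorem, are replaced
by point values of $W^{1/p}$ (Lemma \ref{lem-A}).
\item[\rm(ii)] The inequality \cite[Corollary 5.8]{bhyy4}, which extends
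\cite[Corollary 3.8]{fr21} and rests on reverse H\"older and Carleson-type
estimates, is replaced by Proposition \ref{prop-sub}. So are the
Fefferman--Stein inequality and \cite[Proposition 2.7]{fj90}.
\item[\rm(iii)] The doubling estimates for reducing operators and the discrete
$g_\lambda^*$-function estimate are replaced by the iteration \eqref{eq-iter}.
\item[\rm(iv)] The estimates \cite[(2.8)]{fr21} and \cite[Lemma 3.15]{bhyy5}
for band-limited functions are replaced by Lemma \ref{lem-samp}, in which the
weight is frozen at one point. Averaging spaces do not appear.
\end{itemize}
Among later works, Waters \cite[Corollaries 6.3 and 6.5]{wat} obtains a
vector-valued extension of the identification of sequence spaces for $\Ap$
weights. His route uses the self-improvement of $\Ap$, a Christ--Goldberg-type
maximal theorem, and extrapolation. Hyt\"onen, Li, Yang, and Yuan \cite{hlyy}
work without reducing operators, even in Banach spaces. They assume an
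$\mathcal A_p$ condition, use a reverse H\"older inequality, and need an upper
bound on $q$ for pointwise weighted Triebel--Lizorkin spaces.
\end{remark}

\begin{remark}
Without weights, Proposition \ref{prop-sub} for dyadic cubes is
\cite[Proposition 2.7]{fj90}. With weights, it can also be extracted from
\cite[Subsection 3.1]{byyz}. The contribution of this article is its direct
proof and the reduction of Theorem \ref{thm-main} to it. The devices used have
the following origins.

The logarithmic estimate in Lemma \ref{lem-A} is a variant of an argument in
\cite[Lemma 3.1]{vol97} and \cite[Proposition 3.7]{bhyy4}. Shifted grids are
standard and were applied to matrix-weighted sequence spaces in \cite{bhyy2}.
The telescoping in Case (1) is familiar from martingale theory and dyadic
potential theory; see \cite{cov}. Case (2) is a construction of principal cubes;
for stopping times with matrix weights, see \cite{gol03,isr}. The reduction in
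Case (3) is borrowed from Bai, Guo, and Xu \cite{bgx}, who use it for Fourier
multipliers with $\mathcal A_p$ weights. Lemma \ref{lem-samp} is an inequality
of Plancherel--P\'olya type, proved by Peetre's absorption argument \cite{pee};
compare \cite[Appendix A]{fj90}. The matrix-weighted function $f_j^*$ comes from
\cite{wyz}.
\end{remark}

\begin{remark}
The exponent $N$ in Proposition \ref{prop-pee} is not optimized. This is
harmless for Theorem \ref{thm-main}, because $\varphi$ and $\psi$ are Schwartz
functions. The argument does not recover the explicit range of exponents in
\cite[Theorem 4.4]{byyz}, nor the results of \cite{byyz} on averaging spaces
associated with general doubling sequences of matrices.
\end{remark}

\end{document}
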